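# Computing Potentially Semistable Deformation Rings

Claude

*Autonomous unpublished manuscript*

## The problem.

Fix a mod $p$ representation of the absolute Galois group of a $p$-adic field, together with Hodge–Tate weights and an inertial type. Kisin showed that the potentially crystalline lifts with these invariants are parametrized by a complete local ring, and likewise the potentially semistable lifts. These rings are the local input to automorphy lifting theorems and the subject of the Breuil–Mézard conjecture. Is there an algorithm that writes down their equations?

The definition does not supply one. The rings are Zariski closures of their points in characteristic zero, and those points may have coefficients of arbitrarily large degree, so it is not even clear that one can decide whether the ring is zero. Approximating the equations is not enough either: the $p$-saturation of the ideal $(px+g(y))\subset\mathbb Z_p[[x,y]]$ depends on whether *every* coefficient of $g$ is divisible by $p$.

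## 1. Introduction.

Algorithms for these rings are known only under strong restrictions on the dimension, the field, the weights or the type. In this paper we give one without such restrictions.

Let $K/\mathbb Q_p$ be finite. Let $\mathcal O$ be the ring of integers of a finite extension of $\mathbb Q_p$ containing the conjugates of $K$, with uniformizer $\varpi$ and residue field $\mathbb F$. Let $\bar\rho:G_K\to\mathrm{GL}_d(\mathbb F)$ be continuous, with universal lifting ring $R^\square$. A *type* $\mathbf t=(\mathbf v,\tau,*)$ consists of:

- a multiset $\mathbf v_\sigma$ of $d$ integers for each $\sigma:K\to\mathcal O[1/p]$;
- an inertial type $\tau:I_K\to\mathrm{GL}_d(\mathcal O)$;
- a symbol $*\in\{\mathrm{cr},\mathrm{st}\}$.

A representation *has type* $\mathbf t$ if it is potentially crystalline (for $\mathrm{cr}$) or potentially semistable (for $\mathrm{st}$), with weights $\mathbf v$ and inertial type $\tau$. By [Kis2, 2.7.6, 2.7.7], $R^\square$ has a unique $\mathcal O$-flat quotient $R$ whose points in finite $\mathcal O[1/p]$-algebras are the lifts of type $\mathbf t$.

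**Theorem 1.1.** *There is a Turing machine $T_{\mathrm{Kisin}}$ which halts on every input $(K,\mathcal O,\bar\rho,\mathbf t,a)$ with $a\ge1$.*

- *If $R=0$, it reports this.*
- *Otherwise it outputs a finitely presented $\mathcal O/p^a$-algebra and an $\mathbb F$-point at which its completion is isomorphic to $R/p^a$. In this presentation the universal lift can be computed modulo any power of the maximal ideal.*

**Theorem 1.2.** *There is a Turing machine $T_{\mathrm{cris}}$ which halts on every input $(K,\mathcal O,\bar\rho,\mathbf t)$ with $*=\mathrm{cr}$, and outputs polynomials $f_1,\dots,f_m$ with coefficients in $\mathcal O\cap\overline{\mathbb Q}$ such that*
$$R\cong\mathcal O[[x_1,\dots,x_k]]/(f_1,\dots,f_m).$$

Both theorems are unconditional. They allow $p=2$, ramified $K$, irregular weights and wild types. For $*=\mathrm{st}$ we obtain every $R/p^a$ exactly, but not a presentation over $\mathcal O$. The algorithms use exhaustive search, and we give no bound on their running time.

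**Corollary 1.3.** *The following can be determined algorithmically:*

1. *whether $\bar\rho$ has a lift of type $\mathbf t$ over $\overline{\mathbb Z}_p$;*
2. *whether a given lift to a finite local ring is a point of $R$;*
3. *the Hilbert–Samuel multiplicity of $R/\varpi$, and whether $R$ is formally smooth, a complete intersection, Gorenstein, or Cohen–Macaulay;*
4. *for $*=\mathrm{cr}$, the number of irreducible components of $\operatorname{Spec}R$, and whether $R$ is normal.*

*Proof.* Item (1) asks whether $R\neq0$, and (2) involves only a finite quotient of $R$. By flatness, (3) depends only on $R/\varpi$. It is read off from a tangent cone and a minimal free resolution of the output for $a=1$.

For (4), regard the $f_i$ as defining a scheme over a localized number ring with completion $\mathcal O$, and discard its $p$-torsion. Its generic fibre is smooth by construction, so the Grauert–Remmert procedure with test ideal $\sqrt{(p)}$ computes its normalization. By excellence, normalization commutes with completion, and the components of $\operatorname{Spec}R$ correspond to the points of the normalization above the origin. ∎

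The multiplicity in (3) is the Galois side of the Breuil–Mézard conjecture [BM].

Caruso, David and Mézard [CDM] took up the algorithmic problem for potentially Barsotti–Tate rings. The closest earlier result is due to Le Hung, Mézard and Morra [LMM]. They give an efficient algorithm when $d=2$, the weights are $\{0,1\}$, $\tau$ is tame, $K$ is unramified, and $p$ is large compared with $[K:\mathbb Q_p]$. The local models of [LLLM] allow any $d$, but require unramified $K$ and generic tame $\tau$. For two-dimensional crystalline representations of $G_{\mathbb Q_p}$, under hypotheses on $\bar\rho$, Rozensztajn [Roz] computes the generic fibre and Bao [Bao] computes approximations by patching.

For ramified $K$ and weights in $[0,p-1]$, Bartlett, Le Hung and Levin [BLL] embed the special fibre of a partial resolution in an explicit stack. Liu [Liu] and Min [Min] give deformation problems that recover Kisin's rings, for an interval of weights, up to $p$-power torsion. Whether a single torsion representation is finite flat is decided in [AL, §6].

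Our algorithms combine the following.

- Kisin's resolution of $R$ by Breuil–Kisin modules is governed by a transcendental monodromy condition. As in [LLLM], we truncate it. We show that the true and truncated conditions have *exactly* the same solutions modulo a high power of $u$. The flat closure can then be taken in a polynomial ring.
- The results of Emerton and Gee [EG1, EG2] imply that the resolution is algebraic modulo $p^n$. We give a finite certificate that a proposed algebraic model is correct, so one can be found by search.
- Scheme-theoretic image does not commute with reduction modulo $p^n$. Nakayama's lemma gives a test that recognizes when $n$ is large enough.
- Elkik's theorem [Elk] and Newton's method lift the answer to characteristic zero. The plan of modelling the image modulo a power of $p$ and then lifting also appears in [LMM].

### 1.1 Outline of the paper.

Section 2 contains the $p$-adic Hodge theory. The two algorithms are stated in Section 3 and proved correct in Section 4, granting the subroutines that follow. Section 5 fixes our encodings. Section 6 explains how to calculate with algebraic families of Galois representations, and Section 7 computes Kisin's resolution.

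## 2. A characterization of Breuil–Kisin modules of given type.

### 2.1 Notation.

We use covariant functors, and weights are the jumps of the filtration on $D_{\mathrm{dR}}$. After a twist they lie in $[0,h]$, with $h\ge1$.

Fix a finite Galois extension $L/K$ such that $\tau|_{I_L}$ is trivial. Let $W$ be the Witt ring of its residue field. Let $\pi$ be a uniformizer of $L$ that is algebraic over $\mathbb Q$, and let $E\in W[u]$ be its Eisenstein polynomial, of degree $e$. Choose compatible roots $\pi_j=\pi^{1/p^j}$, and let $G_\infty=\bigcap_jG_{L(\pi_j)}$. We identify $u$ with $[\pi^\flat]\in A_{\inf}$ and write $\mu=[\epsilon]-1$ as usual.

For an $\mathcal O$-algebra $S$, put $\mathfrak S_S=(W\otimes_{\mathbb Z_p}S)[[u]]$. Both $\varphi$ and $G_K$ act trivially on $S$. A matrix $P\in M_d(\mathfrak S_S)$ has *height $\le h$* if $PQ=E^h$ for some $Q\in M_d(\mathfrak S_S)$.

Write $B_{\mathrm{st}}=B_{\mathrm{cris}}[\ell]$ with $\ell=\log[\pi^\flat]$, and put $\ell_g=g(\ell)-\ell$. Embed $B_{\mathrm{st}}$ in $B_{\mathrm{dR}}$ using $\log p=0$. With $z=u-\pi$ and $\lambda=\log\pi\in L$, we have $L[[z]]\subset B_{\mathrm{dR}}^+$ and $\ell=\lambda+\log(1+z/\pi)$.

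**Definition 2.1.** Let $S$ be an $\mathcal O$-algebra that is finitely generated as a module. A *pair* $(\rho,\mathfrak M)$ over $S$ consists of:

- a continuous representation $\rho$ of $G_K$ on a free $S$-module of rank $d$;
- the $\mathfrak S_S$-span $\mathfrak M$ of a $G_\infty$-fixed basis $\mathbf e$ of $\rho\otimes_{\mathbb Z_p}W(\mathbb C_p^\flat)$, such that $\varphi(\mathbf e)=\mathbf eP$ with $P$ of height $\le h$.

We write $g(\mathbf e)=\mathbf eC_g$, so that $P\varphi(C_g)=C_g\,g(P)$. The pair is *admissible* if $S$ is flat and $\rho[1/p]$ has type $\mathbf t$. A pair over a finite ring is *liftable* if it is a base change of an admissible pair.

In the rest of this section $S$ is a finite flat $\mathcal O$-algebra. Constants called computable do not depend on $S$.

### 2.2 The monodromy conditions.

Let $P$ have height $\le h$. Put $P_0=P(0)$ and $\Pi_j=P\varphi(P)\cdots\varphi^{j-1}(P)$. There is a unique series $Y=\sum y_iu^i$ over $W\otimes S[1/p]$ with $y_0=1$ and $P\varphi(Y)=YP_0$. It satisfies
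$$Y=\Pi_j\,\varphi^j(Y)\,\Pi_j(0)^{-1}.\tag{2.1}$$
Since $\varphi^j(Y)\equiv1\pmod{u^{p^j}}$, it follows that
$$p^{h\lceil\log_p(i+1)\rceil}y_i\ \text{ is an integral polynomial in the coordinates of }P\text{ and }p^hP_0^{-1}.\tag{2.2}$$
Thus $Y$ converges on the open unit disc, and has entries in $\varphi^j(B_{\mathrm{cris}}^+)\otimes S$ for all $j$. It is invertible over $B_{\mathrm{cris}}\otimes S$ by (2.1), because $\varphi^j(Y)\to1$ and each $\varphi^i(E)$ is a unit of $B_{\mathrm{cris}}$.

A *triple* $(P,N,\Delta)$ consists of such a $P$, a matrix $N\in M_d(W\otimes S[1/p])$, and matrices $\Delta_g\in M_d(W\otimes S)$ for $g\in\operatorname{Gal}(L/K)$, subject to
$$\begin{gathered}NP_0=pP_0\varphi(N),\qquad P_0\varphi(\Delta_g)=\Delta_g\,g(P_0),\qquad N\Delta_g=\Delta_g\,g(N),\\ \Delta_1=1,\qquad\Delta_{gg'}=\Delta_g\,g(\Delta_{g'}),\qquad\operatorname{tr}\Delta_g=\operatorname{tr}\tau(g)\quad(g\in I_K).\end{gathered}\tag{2.3}$$
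If $*=\mathrm{cr}$ we also require $N=0$. The first relation forces the characteristic polynomial of $N$ to be $X^d$.

Expanding at $u=\pi$, define a matrix over $(L\otimes S)[[z]]$ by
$$\Omega=Y\exp(N\ell)=PJ,\qquad J=\varphi(Y)P_0^{-1}\exp(N\ell).$$
The factor $J$ is invertible, by (2.1). Let ${}^g\Omega$ be the result of applying $g$ to the coefficients of $\Omega$ while fixing $z$. Also put
$$\Gamma_g=Y\exp(-N\ell_g)\,\Delta_g\,g(Y)^{-1}\qquad(g\in G_K).$$
This formula makes sense over $B_{\mathrm{cris}}\otimes S$. It also makes sense over $(A_{\inf}/u^s)\otimes S[1/p]$, because $\ell_g\in\varphi^j(B_{\mathrm{cris}}^+)$ for all $j$, and this ring maps to $(A_{\inf}/u^s)[1/p]$ once $ep^j\ge s$.

Fix $s>eh$ and consider three conditions.

- **(M1)** The matrix $\Theta=z\frac{d\Omega}{dz}\Omega^{-1}$ is regular at $z=0$. On the $\sigma$-component of $L\otimes S$, the characteristic polynomial of $\Theta(0)$ is $\prod_{i\in\mathbf v_\sigma}(X-i)$.
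- **(M2)** Each $\Omega\,\Delta_g\,({}^g\Omega)^{-1}$ is regular at $z=0$.
- **(M3)** Each $\Gamma_g$ is integral modulo $u^s$.

The next statement is a matrix form of Kisin's theory [Kis1], in the language of Hodge–Pink lattices [GL].

**Proposition 2.2.** *There is a computable $c_0$ for which the following hold.*

1. *The matrix $P$ of an admissible pair belongs to a triple satisfying* (M1)–(M3), *with $p^{c_0}N$ integral.*
2. *In any triple satisfying* (M1)–(M3), *$P$ is the matrix of an admissible pair.*

*In both cases $C_g\in\mathrm{GL}_d(A_{\inf}\otimes S)$ and $C_g\equiv\Gamma_g\pmod{u^s}$.*

*Proof.* Put $D_L=(L\otimes S)^d$ and $\Xi=\Omega^{-1}D_L[[z]]$. Then $D_L[[z]]\subset\Xi\subset z^{-h}D_L[[z]]$, and
$$z\tfrac{d}{dz}(\Omega^{-1}y)=\Omega^{-1}\big(z\tfrac{dy}{dz}-\Theta y\big).$$
So $\Theta$ is regular exactly when $\Xi$ is stable under $z\frac d{dz}$. Decomposing into eigenspaces, this says that $\Xi=\sum_iz^{-i}\mathrm{Fil}^i[[z]]$ for a decreasing filtration of $D_L$. In that case $\Xi/z\Xi=\bigoplus\mathrm{gr}^i$, and $\Theta(0)$ acts on $\mathrm{gr}^i$ by $i$. Hence (M1) says that $\Xi$ comes from a filtration of type $\mathbf v$. Condition (M2) then says that this filtration is stable under $y\mapsto\Delta_g\,g(y)$.

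Let $\mathfrak M$ be the module with basis $\mathbf e$ and matrix $P$. Put $\mathfrak M_{\inf}=\mathfrak M\otimes A_{\inf}$ and $V=(\mathfrak M\otimes W(\mathbb C_p^\flat))^{\varphi=1}[1/p]$. A Breuil–Kisin–Fargues module is spanned by its étale realization after inverting $\mu$ [BMS, 4.26]. Applying this to $\varphi(\mathfrak M_{\inf})$ shows that $\mathbf e$ is a basis of $V\otimes A_{\inf}[1/\varphi^{-1}(\mu)]$. It is therefore a basis of $V\otimes B_{\mathrm{cris}}$ and of $V\otimes B_{\mathrm{dR}}^+$.

Thus $\mathbf x=\mathbf eY\exp(N\ell)$ is a basis of $V\otimes B_{\mathrm{st}}$, with $\varphi(\mathbf x)=\mathbf xP_0$ and $d\mathbf x/d\ell=\mathbf xN$. Moreover $V\otimes B_{\mathrm{dR}}^+$ is spanned by $\mathbf x\Xi$, while $\varphi(\mathfrak M_{\inf})\otimes B_{\mathrm{dR}}^+$ is spanned by $\mathbf x=\mathbf ePJ$.

In case (1), $\mathfrak M$ is the unique module of finite height attached to $\rho$. Kisin's construction identifies the span of $\mathbf eY$ with $\exp(-\ell N)D$, where $D=D_{\mathrm{st}}(V|_{G_L})$ [Kis1, 1.2.15, 1.3.15, 2.1.5, 2.1.12]. By functoriality this identification is $S$-linear. So $\mathbf x$ is a basis of $D$ when $N$ is the matrix of the monodromy operator. Define $\Delta_g$ by $g(\mathbf x)=\mathbf x\Delta_g$. Then (2.3), (M1) and (M2) hold. We check below that $\Delta_g$ is integral.

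In case (2), define a semilinear action of $G_K$ on $V\otimes B_{\mathrm{st}}$ by $g(\mathbf x)=\mathbf x\Delta_g$. It commutes with $\varphi$ and $d/d\ell$. By (M1) and (M2), its extension to $V\otimes B_{\mathrm{dR}}$ preserves $V\otimes B_{\mathrm{dR}}^+$. Since $B_{\mathrm{cris}}^{\varphi=1}\cap B_{\mathrm{dR}}^+=\mathbb Q_p$, it preserves $V$. The basis $\mathbf x$ shows that $V$ has type $\mathbf t$.

In both cases, applying $g$ to $\mathbf e=\mathbf x\exp(-N\ell)Y^{-1}$ gives $C_g=\Gamma_g$ over $B_{\mathrm{cris}}$. By Fargues's theorem [BMS, 4.28], finite free Breuil–Kisin–Fargues modules are equivalent to finite free $\mathbb Z_p$-modules with a $B_{\mathrm{dR}}^+$-lattice. The lattice of $\varphi(\mathfrak M_{\inf})$ is the span of $\mathbf x$, which is $G_K$-stable. So $C_g$ has entries in $A_{\inf}\otimes S[1/p]$, and in case (1) it is integral. Reducing the identity $C_g\,g(Y)=Y\exp(-N\ell_g)\Delta_g$ modulo $u^s$ gives the stated congruence.

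To finish (2), suppose $X=p^rC_g$ is integral, with $r\ge1$. By (M3), $X\equiv0\pmod{(p,u^s)}$. We have $Xg(E)^h=P\varphi(X)g(Q)$, and $g(E)$ is a unit multiple of $u^e$ modulo $p$. So, modulo $p$, if $u^m$ divides $X$ then so does $u^{pm-eh}$. As $s>eh$, we get $X\equiv0\pmod p$. Hence $C_g$ is integral, and the lattice in $V$ defined by $\mathfrak M$ is $G_K$-stable.

To finish (1), note that $\Delta_g$ is the image of $C_g$ under $A_{\inf}\to W(\overline{\mathbb F}_p)$, so it is integral. Now fix $g\in G_L\smallsetminus G_\infty$. Modulo $u$, the unipotent matrix $\exp(-N\ell_g)$ is integral, so $d!\,N\ell_g$ is integral.

The image of $\ell_g$ in $(A_{\inf}/u)[1/p]$ is nonzero. Otherwise a $p$-power of $g(u)/u$ would be $1$ modulo $u$, so $u$ would divide some $\varphi^m(\mu)$. Each $\varphi^i(\mu)/\varphi^{i-1}(\mu)$ is a prime element not dividing $u$. So $u$ would divide every $\varphi^{-j}(\mu)$, which is false modulo $p$.

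By approximating $\ell_g$ (Section 5) we can therefore find $m$ with $\ell_g\notin p^m(A_{\inf}/u)$. Since $A_{\inf}/u$ is topologically free over $W$, the matrix $d!\,p^mN$ is integral. ∎

### 2.3 Truncation.

For an algebraic number $\lambda_s\in L$, put
$$J_s=\varphi\Big(\sum_{i<s}y_iu^i\Big)P_0^{-1}\exp\big(N(\lambda_s+\log(1+z/\pi))\big).$$
Let (M1)$_s$ and (M2)$_s$ be the conditions (M1) and (M2) with $PJ_s$ in place of $\Omega$. Put $\Lambda=\mathfrak S_S/E^h$, so that $\Lambda[1/p]=(L\otimes S)[z]/z^h$.

**Proposition 2.3.** *One can compute $c_1$, $s_0$, and $\lambda_s$ for each $s\ge s_0$, with the following property. For every triple with $p^{c_0}N$ integral, $J_s$ is invertible, $J_s^{-1}\bmod z^h$ lies in $p^{-c_1}M_d(\Lambda)$, and these statements are equivalent:*

1. *some $P'\equiv P\pmod{u^s}$ of height $\le h$ satisfies* (M1) *and* (M2), *with the given $N$ and $\Delta$;*
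2. *some such $P'$ satisfies* (M1)$_s$ *and* (M2)$_s$*;*
3. *as in* (2), *with $P'$ a polynomial of degree $<s+2eh$.*

*Proof.* The conditions depend only on the lattice $\Xi$. Multiplying $J$ on the left by a matrix $Z\equiv1\pmod{z^h}$ does not change $\Xi$, because $PZ^{\pm1}P^{-1}$ is regular. So we may calculate with $J$ and $J_s$ in $\Lambda[1/p]$. In that ring $u$ and the $\varphi^i(E)$ for $i\ge1$ are invertible, and $u^{eh}\in p\Lambda$.

By (2.2), $\varphi^{j+1}(Y)\equiv1\pmod{p\Lambda}$ for a computable $j$. Applying $\varphi$ to (2.1) gives a computable $c_1$ with $J^{\pm1}\in p^{-c_1}M_d(\Lambda)$.

The part of $\varphi(Y)$ omitted from $J_s$ is
$$u^s\sum_{i\ge s}\varphi(y_i)u^{pi-s}.$$
Here $u^{pi-s}$ is divisible by $p^{\lfloor i/eh\rfloor}$, whereas the exponent in (2.2) is logarithmic in $i$. So for $s$ beyond a computable bound, and $\lambda_s$ computably close to $\lambda$,
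$$J=(1+pu^sF(P))\,J_s,\qquad F(P)\in M_d(\Lambda).$$
This proves the assertions about $J_s^{-1}$. Now fix $N$ and $P\bmod u^s$, and hence $J_s$. Applying the same estimate to differences, we may also assume that $P\equiv P'\pmod{p^m}$ implies $F(P)\equiv F(P')\pmod{p^m}$.

Represent $y\in M_d(\Lambda)$ by a polynomial of degree $<eh$, and put $P_y=P(1+u^sy)$. The true and truncated lattices of $P_y$ are defined respectively by
$$P(1+u^sy)(1+pu^sF(P_y))J_s\qquad\text{and}\qquad P(1+u^sy)J_s.$$
For $y=pF(P)$, the truncated lattice of $P_y$ is the true lattice of $P$. In the other direction, the map $y\mapsto-p(1+u^sy)F(P_y)$ is a contraction of $M_d(\Lambda)$. At its fixed point, the true lattice of $P_y$ is the truncated lattice of $P$. Thus (1) and (2) are equivalent.

Finally, replacing $P'$ by its remainder modulo $u^sE^{2h}$ multiplies it on the right by a matrix congruent to $1$ modulo $u^sE^h$. This preserves the height and the truncated lattice, so (2) implies (3). ∎

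### 2.4 Kisin's resolution.

By [Kis2, 1.5.1, 1.6.4, 2.5.5] there is a projective $R^\square$-scheme $\mathcal L$ classifying pairs $(\rho,\mathfrak M)$ in which $\rho$ is a lift of $\bar\rho$. After inverting $p$, it is a closed subscheme of $\operatorname{Spec}R^\square[1/p]$ containing $\operatorname{Spec}R[1/p]$. Let $\mathcal K$ be the scheme-theoretic closure of $\operatorname{Spec}R[1/p]$ in $\mathcal L$, and put $\mathcal K_n=\mathcal K\otimes\mathcal O/p^n$.

**Lemma 2.4** (cf. [Bar, §4]). *Let $B$ be a flat Noetherian $\mathcal O$-algebra and $A$ a finite local ring. Every map $B\to A$ factors through a surjection $S\to A$, with $S$ a finite flat local $\mathcal O$-algebra.*

*Proof.* After completing, $B$ is local with finite residue field, hence compact. Consider the ideals $B\cap\mathfrak n^j$, with $\mathfrak n$ maximal in $B[1/p]$. They have finite flat quotients and zero intersection. By compactness, some finite intersection of them lies in the kernel of $B\to A$. To make the resulting finite flat ring surject onto $A$, adjoin roots of monic polynomials and localize. ∎

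**Lemma 2.5.** *For a finite local ring $A$, a point of $\mathcal L(A)$ lies in $\mathcal K$ if and only if its pair is liftable.*

*Proof.* In one direction, apply Lemma 2.4 to a local ring of $\mathcal K$. Conversely, suppose the pair lifts along $S\to A$. We may take $S$ local and the map surjective, and then lift the basis of $\rho$. This gives a point of $\mathcal L(S)$ whose generic fibre lies in $\operatorname{Spec}R[1/p]$. As $S$ is flat, the point lies in $\mathcal K$. ∎

## 3. The main algorithms.

The principal subroutine is Theorem 7.2. It decides whether $R=0$, and otherwise computes a *chart of level $n$* for any $n$. A chart includes a finitely presented $\mathcal O/p^n$-algebra $T$, an $\mathbb F$-point $t$, and a projective $T$-scheme $Z$. The completion $\widehat T$ at $t$ comes with a surjection $R^\square\to\widehat T$, computable to any order, and $Z\otimes_T\widehat T\cong\mathcal K_n$ over $R^\square$.

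### 3.1 $T_{\mathrm{Kisin}}$.

**Algorithm 3.1.** Given $(K,\mathcal O,\bar\rho,\mathbf t,a)$:

1. If $R=0$, report this and halt.
2. Set $n:=a$.
3. Compute a chart $(T,t,Z)$ of level $n$.
4. Compute the kernel $\mathfrak a$ and the cokernel of $T\to H^0(Z,\mathcal O_Z)$.

   (The ideal $\mathfrak a$ cuts out the image of $\mathcal K_n$, which may be smaller than $\operatorname{Spec}R/p^n$.)
5. If $p^{n-a}$ kills the localization of the cokernel at $t$, output $T/(\mathfrak a,p^a)$ and $t$. Otherwise increase $n$ by one and return to Step 3.

### 3.2 $T_{\mathrm{cris}}$.

Write $\mathcal O^{\mathrm{alg}}=\mathcal O\cap\overline{\mathbb Q}$.

**Algorithm 3.2.** Given $(K,\mathcal O,\bar\rho,\mathbf t)$ with $*=\mathrm{cr}$:

1. If $R=0$, output the polynomial $1$ and halt.
2. Search for the following data.
   - (a) A column $f$ of polynomials in $\mathcal O^{\mathrm{alg}}[x_1,\dots,x_k]$ with $f(0)\equiv0\pmod\varpi$. Put $B=\mathcal O^{\mathrm{alg}}[x]/(f)$.
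   - (b) An integer $c\ge0$ and a matrix $\Sigma$ over $\mathcal O^{\mathrm{alg}}[x]$ with $p^cf\equiv\frac{\partial f}{\partial x}\Sigma f\pmod{(f)^2}$.

     (This witnesses the smoothness of $B[1/p]$.)
   - (c) A common étale neighbourhood, with residue field $\mathbb F$, of the origin in $\operatorname{Spec}B/p^{2c+1}$ and the output of Algorithm 3.1 for $a=2c+1$.
3. Output $f$.

## 4. Proofs of Theorems 1.1 and 1.2.

*Proof of Theorem 1.1.* Let $H=H^0(\mathcal K,\mathcal O_{\mathcal K})$. This is a finite $R$-module with $R\subset H\subset R[1/p]$. By flat base change, the cokernel in Step 4 completes to the cokernel $Q_n$ of $R\to H^0(\mathcal K_n,\mathcal O_{\mathcal K_n})$. Since $\mathcal K$ is flat, $H/p^n$ injects into $H^0(\mathcal K_n,\mathcal O_{\mathcal K_n})$, and we get an exact sequence
$$0\to(H/R)/p^n\to Q_n\to H^1(\mathcal K,\mathcal O_{\mathcal K})[p^n]\to0.$$
The outer terms are killed by a power of $p$ independent of $n$. So the test in Step 5 eventually succeeds.

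Suppose it succeeds at $n$. Then $p^{n-a}(H/R)\subset p^n(H/R)$, and Nakayama's lemma gives $p^{n-a}H\subset R$. The kernel of $R\to H^0(\mathcal K_n,\mathcal O_{\mathcal K_n})$ is $R\cap p^nH$, which therefore lies in $p^aR$. The image of this map is $\widehat T/\mathfrak a$. Hence $\widehat T/(\mathfrak a,p^a)=R/p^a$ as quotients of $R^\square$. ∎

*Proof of Theorem 1.2.* Suppose first that the search succeeds, and put $a=2c+1$. Datum (c) gives an isomorphism $\widehat B/p^a\cong R/p^a$. Lift the images of the variables to $\xi\in R^k$, so that $f(\xi)\equiv0\pmod{p^a}$.

If $f(\xi)\equiv0\pmod{p^m}$ with $m>2c$, put $\xi'=\xi-p^{-c}\Sigma(\xi)f(\xi)$. Taylor's formula and (b) give
$$\xi'\equiv\xi\pmod{p^{m-c}},\qquad f(\xi')\equiv0\pmod{p^{2m-2c}}.$$
Iteration produces a map $\widehat B\to R$ that is an isomorphism modulo $p$. It is surjective by completeness. Since $R$ is flat, its kernel $\mathfrak b$ satisfies $\mathfrak b=p\mathfrak b$, so $\mathfrak b=0$. The output is therefore correct.

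It remains to show that the data exist. By Lemma 7.3, $R$ is the completion of a topologically finitely generated $\mathcal O$-algebra $\mathcal A$ at an $\mathbb F$-point $t$. The ring $R[1/p]$ is regular [Kis2, 3.3.8], so the closure of the singular locus of $\operatorname{Spec}\mathcal A[1/p]$ misses $t$. After shrinking around $t$, we may assume that $\mathcal A$ has smooth generic fibre.

Elkik's theorem [Elk, Théorème 7] says that such an algebra is the $p$-adic completion of a finitely generated $\mathcal O^{\mathrm{alg}}$-algebra $B$. Localizing near $t$, we may assume that $B[1/p]$ is smooth. Present $B$ with $t$ at the origin; this is (a). By smoothness, $\mathcal O^{\mathrm{alg}}[x][1/p]/(f)^2\to B[1/p]$ has a section. Writing it as $x\mapsto x-p^{-c}\Sigma f$ with $c$ large gives (b). Finally, isomorphic complete local rings come from a common étale neighbourhood [Art, 2.6], which gives (c). ∎

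## 5. Remarks on computability.

A $p$-adic field is specified by a number field and a prime. A locally constant function on $G_K$, such as $\bar\rho$ or $\operatorname{tr}\tau$, is specified on a finite quotient $\operatorname{Gal}(K'/K)$. To *search* for an object is to enumerate finite descriptions, with witnesses for the required properties, until one passes all checks. These are the usual conventions; compare [AL, §5].

We use Gröbner bases over $\mathbb Z$ and localized number rings [GTZ]. They compute kernels, saturations, radicals and free resolutions. Hence they compute smooth and étale loci, and the cohomology of projective schemes.

We must also calculate in $A_{\inf}/(p^n,u^s)$. Taking the $j$-th component gives a $G_K$-equivariant isomorphism
$$\mathcal O_{\mathbb C_p^\flat}/(\pi^\flat)^{ep^j}\cong\mathcal O_{\overline K}/p.$$
So for $ep^j\ge sp^{n-1}$, our ring is the quotient of $W_n(\mathcal O_{\overline K}/p)$ by the vectors whose $i$-th coordinate is divisible by $\pi_j^{sp^i}$ for all $i$. Equality, the ring operations, $\varphi$ and the discrete $G_K$-action are therefore computable.

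This ring is flat over $\mathbb Z/p^n$, so elements that are independent modulo $p$ span a free direct summand. By search, we can find such a summand containing any given finite set.

Finally, let $q$ be the size of the residue field of $L$. Then $(g(u)/u)^{q-1}-1\in(p,u)$ for every $g\in G_K$. So the logarithm series for $\ell_g$ converges in $(A_{\inf}/u^s)[1/p]$ at a computable rate, uniformly in $g$.

## 6. Fundamental algorithms for families of Galois representations.

### 6.1 Finite descriptions of families.

Let $T$ be a finitely generated $\mathcal O/p^n$-algebra. Put $\mathcal E_T=\mathfrak S_T[1/u]$ and $\mathbf A_T=\varprojlim_s(A_{\inf}/u^s)\otimes T$. A *family* over $T$ consists of $P\in\mathrm{GL}_r(\mathcal E_T)$ and a continuous map $C:G_K\to M_r(\mathbf A_T[1/u])$ with
$$P\varphi(C_g)=C_g\,g(P),\qquad C_{gg'}=C_g\,g(C_{g'}),\qquad C_g=C_1\in M_r(\mathcal E_T)\quad(g\in G_\infty).$$
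The matrix $C_1$ is idempotent. Its image $M$ is a projective étale $\varphi$-module, and $G_K$ acts on $M\otimes\mathbf A_T[1/u]$. A morphism of families is a morphism of these $\varphi$-modules that respects the action.

For finite $T$, Fontaine's equivalence identifies families with continuous representations on finite projective $T$-modules. We write $\rho_x$ for the representation at a point $x$ with values in a finite ring.

**Lemma 6.1.** *Let $P^{\pm1}$ and $P'^{\pm1}$ be matrices over $\mathbf A_T[1/u]$ with poles of order $\le b$. Put $\Psi(X)=P'\varphi(X)P^{-1}$, and let $m>2b$. If $\Psi(X)\equiv X\pmod{u^m}$, then $\lim\Psi^j(X)$ is the unique fixed point congruent to $X$ modulo $u^m$. A fixed point with entries in $\mathcal E_T$ has a pole of order $\le2b$.*

*Proof.* The map $\Psi$ sends multiples of $u^m$ to multiples of $u^{pm-2b}$, which proves the first assertion. If a fixed point has a pole of order $k$, then $pk\le k+2b$. ∎

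A *code* consists of integers $b,j\ge1$, Laurent polynomial matrices $P,P^*$ over $W\otimes T$ with poles of order $\le b$, and a locally constant map
$$\bar C:G_K\to M_r(u^{-b}\mathbf A_T/u^{5b}\mathbf A_T).$$
We require that:

- $PP^*\equiv1\pmod u$;
- $P\varphi(\bar C_g)g(P)^{-1}\equiv\bar C_g\pmod{u^{5b}}$;
- $\bar C_{gg'}\equiv\bar C_g\,g(\bar C_{g'})\pmod{u^{4b}}$;
- $\bar C_1$ is represented over $\mathcal E_T$, and $\bar C_g=\bar C_1$ for $g\in G_{L(\pi_j)}$.

These conditions are decidable by Section 5.

**Lemma 6.2.** *Each code is the truncation of a unique family with the same $P$, computable to any precision. Every family is isomorphic to a coded one. If $T$ is finite and local, the associated representation is computable.*

*Proof.* Lemma 6.1 lifts each $\bar C_g$ to a unique $C_g$. The convergence is uniform in $g$, so $C$ is continuous. The remaining identities follow from uniqueness.

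Given a family, choose $b$ bounding the poles of $P^{\pm1}$ and of all $C_g$. Let $P'$ be the truncation of $P$ modulo $u^{4b}$. Lemma 6.1 with $X=1$ gives a change of basis over $\mathfrak S_T$, congruent to $1$ modulo $u^{3b}$, that replaces $P$ by $P'$. Now truncate $C$. The integer $j$ exists by compactness.

For the last assertion, search for a representation $\rho$ and matrices $X,X'$ over $\mathbf A_T[1/u]$ with
$$P\varphi(X)=X,\quad\varphi(X')=X'P,\quad X'X=1,\quad XX'=C_1,\quad C_g\,g(X)=X\rho(g).$$
By Lemma 6.1, it is enough to specify the matrices and check the identities to finite precision. ∎

The same search extends a chosen basis of $\rho$ along any surjection of finite local rings.

### 6.2 Computability of the scheme of isomorphisms.

**Lemma 6.3.** *Given coded families over $U$ and $T$, their isomorphisms are represented by a computable affine scheme of finite type over $U\otimes_{\mathcal O}T$.*

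*Proof.* Call the families $(P,C)$ and $(P',C')$, and let $b$ bound all their poles. An isomorphism and its inverse are $\varphi$-equivariant Laurent series matrices $X,X'$ with
$$X=XC_1,\quad X'=X'C'_1,\quad X'X=C_1,\quad XX'=C'_1,\quad XC_g=C'_g\,g(X).$$
By Lemma 6.1, $X$ and $X'$ have poles of order $\le2b$ and are determined modulo $u^{6b}$. Their possible truncations are the solutions of finitely many linear equations.

Each displayed identity equates two fixed points of an operator $\Psi$, so it can be tested modulo $u^{3b}$. That test involves finitely many classes of $g$ and finitely many elements of some $A_{\inf}/(p^n,u^s)$. Taking coordinates in a free direct summand gives the equations. ∎

### 6.3 Computability of the liftable pairs.

**Theorem 6.4.** *Given $n$, one can compute a finitely presented $\mathcal O/p^n$-algebra $U_n$ and a coded family over it, with $r=d$, $C_1=1$ and $P$ of height $\le h$, having the following property. For every finite local $\mathcal O/p^n$-algebra $A$, the pairs obtained from maps $U_n\to A$ are, up to isomorphism, exactly the liftable pairs over $A$.*

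*Proof.* Put $b=ehn$, so that $E^{-h}$ has a pole of order $\le b$ modulo $p^n$. Take $s\ge\max(s_0,7b)$. Choose a $\mathbb Z_p$-basis of $W$ consisting of algebraic numbers. Introduce unknowns for the coordinates of:

- polynomial matrices $P,Q$ of degree $<s+2eh$;
- the matrices $p^{c_0}N$ and $\Delta_g$;
- a matrix $p^{c_1}J^*$ modulo $E^h$.

Impose (2.3), the equation $N=0$ if $*=\mathrm{cr}$, and
$$PQ\equiv E^h\pmod{u^sE^{2h}},\qquad J^*J_s\equiv1\pmod{z^h}.$$
The first congruence says that $PQ$ is $E^h$ times an invertible matrix, so $P$ has height $\le h$. It also gives $P_0^{-1}=Q(0)/E(0)^h$. Thus the coefficients of $J_s$ are polynomials in the unknowns.

The matrix $J^*Q/E^h$ has the same polar part as $(PJ_s)^{-1}$. Conditions (M1)$_s$ and (M2)$_s$ involve only this polar part, so they too are polynomial equations, and we impose them. All coefficients so far are algebraic numbers.

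Next we encode (M3). Modulo $u^s$, the entries of $\Gamma_g$ are polynomials in the unknowns. Their coefficients lie in $p^{-c}(A_{\inf}/u^s)$ for a computable $c$. Modulo $p^{c+n}$, the coefficients of $p^c\Gamma_g$ are computable locally constant functions of $g$. Choose a free direct summand of $A_{\inf}/(p^{c+n},u^s)$ containing them all, with basis $(\beta_i)$.

For each entry and each class of $g$, write the entry of $p^c\Gamma_g$ as $\sum\gamma_i\beta_i$, where the $\gamma_i$ are polynomials with integer coefficients. Add unknowns $w_i$ and equations $\gamma_i=p^cw_i$. Over a finite flat $S$ these equations are soluble exactly when (M3) holds. In that case the corresponding entry of $\Gamma_g$ is $\sum w_i\beta_i$ modulo $(p^n,u^s)$.

Clear denominators and saturate the ideal of all these equations with respect to $p$. This is a computation over a localized number ring, and it commutes with the flat extension to $\mathcal O$. Let $\mathcal W$ be the resulting flat $\mathcal O$-algebra, and put $U_n=\mathcal W/p^n$.

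By Propositions 2.2 and 2.3, the data $(P,\Gamma_g)\bmod u^s$ arising from $S$-points of $\mathcal W$ are exactly the data $(P,C_g)\bmod u^s$ of admissible pairs over $S$ with a chosen basis. Here we use that (2.3) and (M3) depend on $P$ only modulo $u^s$.

Define $\bar C_g$ over $U_n$ by the sums $\sum w_i\beta_i$ modulo $u^{5b}$. Since $s\ge7b$, the identities of a code hold modulo $p^n$ at every finite flat point of $\mathcal W$. So does the identity $\bar C_g=1$ for $g\in G_\infty$. By Lemma 2.4 these identities hold in every finite local quotient of $U_n$, and hence in $U_n$. Searching for $j$ completes the code.

Finally, let $S\to A$ be a map, and take an $S$-point of $\mathcal W$ and an admissible pair with the same data modulo $u^s$. Over $A$, Lemma 6.1 identifies their $\varphi$-modules by a matrix over $\mathfrak S_A$ congruent to $1$ modulo $u^{s-b}$. By uniqueness, this matrix also identifies their Galois actions. So every liftable pair comes from $U_n$. The converse follows by applying Lemma 2.4 to $\mathcal W\to A$. ∎

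## 7. Computability of Kisin's resolution.

### 7.1 Charts.

Fix $n$ and put $U=U_n$. Given a coded family over $T$, let $\mathcal I$ be its scheme of isomorphisms with the family over $U$.

The projective rank $d$ lattices of height $\le h$ in the $\varphi$-module $M$ over $T$ are represented by a proper algebraic space $\mathcal L_T$ over $T$ [EG1, 5.4.11]. Transporting the standard lattice from $U$ gives a morphism $\mathcal I\to\mathcal L_T$.

Put $\mathcal R=\mathcal I\times_{\mathcal L_T}\mathcal I$. This closed subscheme of $\mathcal I\times_T\mathcal I$ is computable. In the notation of Lemma 6.3, it is defined by the vanishing of the polar parts of $X_1'X_2$ and $X_2'X_1$.

**Definition 7.1.** A *chart of level $n$* is a finitely presented $\mathcal O/p^n$-algebra $T$ with a coded family and an $\mathbb F$-point $t$, with maximal ideal $\mathfrak m$, together with the following data and conditions.

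- **(C1)** The representation over $T/\mathfrak m^2$ is given a basis in which it lifts $\bar\rho$. The resulting map $R^\square\to T/\mathfrak m^2$ is surjective. Every lift $(1+\delta X)\bar\rho(1-\delta X)$ to $\mathbb F[\delta]/\delta^2$ factors through it.
- **(C2)** The map $\mathcal I\to\operatorname{Spec}U$ is smooth at every point of the fibre $\mathcal I_t$.
- **(C3)** We are given an open $\mathcal I^\circ\subset\mathcal I$ containing $\mathcal I_t$, a projective $T$-scheme $Z$, and a $T$-morphism $\mathcal I^\circ\to Z$ such that $\mathcal I^\circ\times_Z\mathcal I^\circ$ is the restriction of $\mathcal R$. We are also given an étale surjection $Z'\to Z$ and a lift $Z'\to\mathcal I^\circ$.

These are finite data, and the conditions can be checked by Sections 5 and 6. Extending the basis in (C1) one order at a time gives a surjection $R^\square\to\widehat T$, computable to any order.

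**Theorem 7.2.** *One can decide whether $R=0$. If $R\neq0$, one can compute a chart of any level $n$. Every chart satisfies $Z\otimes_T\widehat T\cong\mathcal K_n$ over $R^\square$.*

For the first assertion, find a code for $\bar\rho$ over $T=\mathbb F$ by search, and take $n=1$. By Theorem 6.4 and Lemma 2.5, $\mathcal I$ is nonempty exactly when $\mathcal K$ has a point over a finite field. Since $\mathcal K$ is proper over $R^\square$, this is equivalent to $R\neq0$.

We next prove that every chart is correct, and then that charts exist. A search then finds one.

### 7.2 Correctness of a chart.

Suppose (C1) holds. The spaces $\mathcal L_T\otimes_T\widehat T$ and $\mathcal L\otimes_{R^\square}\widehat T$ are proper over $\widehat T$ and agree modulo each power of $\mathfrak m$. By formal GAGA they are isomorphic. We regard both as a closed subscheme of $\mathcal L$.

By (C3), $Z$ is the quotient of $\mathcal I^\circ$ by $\mathcal R$ as an étale sheaf. So $\mathcal I^\circ\to\mathcal L_T$ induces a monomorphism $Z\to\mathcal L_T$. It is proper, hence a closed immersion.

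Thus $Z\otimes\widehat T$ and $\mathcal K_n$ are closed subschemes of $\mathcal L$. It suffices to show that they have the same points in every finite local ring $A$.

An $A$-point of $Z\otimes\widehat T$ lifts to $\mathcal I^\circ$ after a finite étale extension of $A$. Its pair then comes from $U$, so it is liftable. By Lemma 2.5 and faithful flatness, the point lies in $\mathcal K_n$.

Conversely, let $(\rho,\mathfrak M)\in\mathcal K_n(A)$. Choose $x:U\to A$ and an isomorphism of this pair with the pair at $x$. We claim that $\rho:R^\square\to A$ factors through $\widehat T$. This gives a point of $\mathcal I(A)$ above $t$, which lies in $\mathcal I^\circ$ and maps to the required point of $Z$.

We prove the claim by induction on the length of $A$, using only (C1) and (C2). It is clear for a field. Otherwise choose a nonzero ideal $\mathfrak n$ killed by the maximal ideal of $A$. By induction, $\rho\bmod\mathfrak n$ factors through $\widehat T$, which gives a point of $\mathcal I(A/\mathfrak n)$. By (C2) this lifts to a point of $\mathcal I(A)$ above $x$.

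We obtain a map $y:\widehat T\to A$ and an isomorphism $\rho_y\cong\rho$ that is the identity modulo $\mathfrak n$. So $\rho$ is the conjugate of $\rho_y$ by an element of $1+M_d(\mathfrak n)$. The two maps $R^\square\to A$ therefore differ by a derivation which is a coboundary with coefficients in $\mathfrak n$. By (C1), this derivation kills $\ker(R^\square\to\widehat T)$. The claim follows.

### 7.3 Existence of a chart.

**Lemma 7.3.** *Suppose $R\neq0$. There are a topologically finitely generated $p$-adically complete $\mathcal O$-algebra $\mathcal A$, an $\mathbb F$-point $t$, and an isomorphism $\widehat{\mathcal A}_t\cong R$, such that each $\mathcal A/p^n$ carries a family whose completion at $t$ is the universal lift.*

*Proof.* Emerton and Gee construct a $p$-adic formal algebraic stack of étale $(\varphi,\Gamma)$-modules, of finite type over $\mathcal O$, which has $R$ as a versal ring at $\bar\rho$ [EG2, 4.8.10, 4.8.12]. Choose a smooth morphism to it from some $\operatorname{Spf}\mathcal A$ with an $\mathbb F$-point $t$ above $\bar\rho$. (If the point is defined only over an extension of $\mathbb F$, take a Weil restriction along the corresponding unramified extension of $\mathcal O$.)

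Versal rings agree up to formal variables. After adjoining variables to $\mathcal A$, we therefore have $\widehat{\mathcal A}_t\cong R[[y_1,\dots,y_k]]$, compatibly with the formal families. Dividing $\mathcal A$ by elements congruent to the $y_i$ modulo $\mathfrak m_t^2$ gives $\widehat{\mathcal A}_t\cong R$.

Let $T=\mathcal A/p^n$. By [EG2, 2.7.8], its $(\varphi,\Gamma)$-module gives a projective $(\varphi,G_K)$-module over $\mathbf A_T[1/u]$. By the same result, the restriction to $G_\infty$ descends to a projective étale $\varphi$-module $M$ over $\mathcal E_T$.

Choose $M'$ with $M\oplus M'$ free. Since $\varphi^*M\cong M$, the modules $M'$ and $\varphi^*M'$ are stably isomorphic. After adding a free module to $M'$, we can give it an étale $\varphi$-structure. Extending the operators $g$ by zero on $M'$ gives a family. ∎

Take $T=\mathcal A/p^n$, so that $\widehat T=R/p^n$, and code the family by Lemma 6.2. By Lemma 2.4, the points of $R$ in a finite local ring are reductions of lifts of type $\mathbf t$. They are therefore stable under conjugation by matrices reducing to $1$. This gives (C1).

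We check (C2) by the infinitesimal criterion at the closed points of $\mathcal I_t$. Let $A\to A'$ be a surjection of finite local rings. Suppose we are given $x:U\to A$ and a point of $\mathcal I(A')$ above both $x$ and $t$. That point gives a basis of $\rho_x\otimes A'$; lift it to $A$. The pair at $x$ is liftable, so by Lemma 2.5 the resulting map $R^\square\to A$ factors through $R/p^n=\widehat T$. This is the required lift to $\mathcal I(A)$.

We construct the data of (C3) first over $\widehat T$, taking $\mathcal K_n$ for $Z$. By Theorem 6.4 and Lemma 2.5, the morphism $\mathcal I\otimes_T\widehat T\to\mathcal L$ sends every point with values in a finite local ring into $\mathcal K_n$. By Krull's intersection theorem, it factors through $\mathcal K_n$ on an open neighbourhood $\mathcal I^\circ$ of $\mathcal I_t$. The condition on $\mathcal R$ holds because $\mathcal K_n\to\mathcal L$ is a monomorphism.

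Let $\zeta$ be a closed point of $\mathcal K_n$. By the claim in Section 7.2, each infinitesimal neighbourhood of $\zeta$ lifts to $\mathcal I^\circ$. Each has only finitely many lifts, so we can choose them compatibly and obtain a lift over the complete local ring at $\zeta$. Artin approximation for excellent rings [Art, Pop] then gives a lift on an étale neighbourhood of $\zeta$. Finitely many such neighbourhoods cover $\mathcal K_n$, and their disjoint union is $Z'$.

These data are finitely presented. They descend, with all their stated properties, to a finitely generated $T$-subalgebra of $\widehat T$. By Artin approximation, that subalgebra maps to an étale neighbourhood of $(T,t)$, compatibly with the $\mathbb F$-points. Replace $T$ by this neighbourhood and pull back the data. Then (C3) holds, and (C1) and (C2) are preserved. This completes the proof of Theorem 7.2. ∎
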